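\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}

\title{Dense triangulations and root polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz proved that exactly five triangulations of convex polygons are dense. We give a short proof by counting the sides and the corners of the convex hull of the associated roots.
\end{abstract}

\maketitle

\section{Introduction}

Cut a convex $n$-gon, $n\ge3$, into triangles along non-crossing diagonals, and number its vertices cyclically by the integers modulo $n$. Let $c_j$ be the number of triangles at the vertex $j$, and call $j$ an \emph{ear} if $c_j=1$. The sequence $c=(c_1,\ldots,c_n)$ is the \emph{quiddity cycle} of Conway and Coxeter \cite{CC73}; it determines the triangulation.

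Every vertex $i$ gives rise to a labelling $\varphi_i$ of the vertices. Put $\varphi_i(i)=0$, and $\varphi_i(j)=1$ if $j$ is joined to $i$ by a side or a diagonal. Whenever exactly two vertices of a triangle are labelled, the third receives the sum of their labels. The numbers $\varphi_i(j)$ form the frieze pattern of the triangulation. Let $m_i$ be the set of vertices at which $\varphi_i$ takes its maximum. The triangulation is \emph{dense} if, for every $i$, at least one of $m_i$ and $m_{i+1}$ has more than one element.

We give a new proof of the main result of \cite{C14} (Thm.~1.1 and Thm.~2.22 there).

\begin{theor}[Cuntz]\label{main}
A triangulation is dense if and only if its quiddity cycle is, up to rotation, one of
\begin{gather*}
(1,1,1),\quad (1,2,1,2),\quad (1,3,1,3,1,3),\\
(1,3,1,4,1,3,1,4),\quad (1,3,1,5,1,3,1,5,1,3,1,5).
\end{gather*}
\end{theor}

The entries of a frieze are determinants of pairs of vectors in the plane. This goes back to Coxeter \cite{Cox71} (see also \cite[Section 2]{MOT15}), and the vectors are the roots of a Weyl groupoid of rank two \cite{CH11}. We consider their convex hull $P$, the analogue of the root polytope of a Weyl group (see for example \cite{Cel18}). Each $i$ with $|m_i|>1$ gives two sides of $P$, and each corner of $P$ comes from an ear. Since $P$ has as many sides as corners, density forces every second vertex to be an ear and every ear to give a corner. Convexity at these corners then leaves only the five cycles above.

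Two ideas are taken from \cite{C14}: to compare the number of $i$ with $|m_i|>1$ with the number of ears, and to cut off all ears at once. In that paper the comparison rests on an induction over pairs of ears and a count of overlapping intervals (Prop.~2.9 to Prop.~2.17). One then has to locate the sets $m_i$ (Cor.~2.18 to Cor.~2.20) and to compute labels in several cases. Here Lemma~\ref{hull} replaces these steps, and no result of \cite{C14} is used.

Theorem~\ref{main} was applied in \cite{C14} to root posets and to affine simplicial arrangements. In the second direction, Cuntz \cite{C26} has recently shown that certain simplicial arrangements with a special vertex have at most $12$ parallel classes of lines. We have seen only excerpts of that preprint, so we cannot exclude an overlap of methods.

Section~\ref{sec:dense} proves Theorem~\ref{main} from the definitions. Section~\ref{sec:poset}, which is not needed for that proof, obtains the result on root posets directly from $P$.

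\section{Root polygons and dense triangulations}\label{sec:dense}

Fix a triangulation of an $n$-gon. We regard $c_j$ and $\varphi_i(j)$ as $n$-periodic functions of integers $i,j$. The first lemma is classical \cite{Cox71,CC73}; we include a proof for completeness.

\begin{lemma}\label{vectors}
There are vectors $v_j\in\ZZ^2$, $j\in\ZZ$, such that
\[
v_{j-1}+v_{j+1}=c_jv_j,\qquad v_{j+n}=-v_j,
\]
and $\det(v_i,v_j)=\varphi_i(j)$ for $i\le j\le i+n$. In particular, $v_i$ and $v_j$ are linearly independent unless $i\equiv j \pmod n$.
\end{lemma}

\begin{proof}
A vertex $j\ne i$ lies in a triangle $jpq$ with $\varphi_i(p)+\varphi_i(q)=\varphi_i(j)$: take the triangle in which $j$ received its label or, if $j$ is joined to $i$, a triangle containing both. Run through the neighbours of $j$, from $p$ and from $q$ outwards to $j-1$ and $j+1$. Each of the other $c_j-1$ triangles at $j$ raises the label by $\varphi_i(j)$. Hence
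\[
\varphi_i(j-1)+\varphi_i(j+1)=c_j\varphi_i(j)\qquad (i<j<i+n).
\]
Define the $v_j$ by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{j-1}+v_{j+1}=c_jv_j$. Then $\det(v_j,v_{j+1})=1$ for all $j$. So $\det(v_i,v_j)$ and $\varphi_i(j)$ both start with $0,1$ at $j=i,i+1$ and obey the same recurrence; they therefore agree for $i\le j\le i+n$. In particular $\det(v_i,v_{i+n})=0$ and $\det(v_{i+1},v_{i+n})=1$, which gives $v_{i+n}=-v_i$.
\end{proof}

\begin{defin}
The \emph{root polygon} $P$ is the convex hull of the $2n$ vectors $v_j$ (see Fig.~\ref{fig}). It is symmetric about the origin. We call its extreme points \emph{corners}, and keep the word \emph{vertex} for the triangulation.
\end{defin}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \j in {0,...,7} \coordinate (p\j) at ({45*\j}:1.9);
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--cycle;
\draw (p0)--(p2)--(p4)--(p6)--cycle;
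\draw (p0)--(p4);
\foreach \j/\num in {0/4,1/1,2/3,3/1,4/4,5/1,6/3,7/1}
  \node at ({45*\j}:2.25) {$\num$};
\begin{scope}[xshift=6.5cm]
\draw[thick] (2,1)--(1,2)--(-1,2)--(-2,1)--(-2,-1)--(-1,-2)--(1,-2)--(2,-1)--cycle;
\foreach \x/\y in {1/0,2/1,1/1,1/2,0/1,-1/2,-1/1,-2/1}{
  \draw[gray] (\x,\y)--({-1*\x},{-1*\y});
  \fill (\x,\y) circle (2pt);
  \fill ({-1*\x},{-1*\y}) circle (2pt);}
\end{scope}
\end{tikzpicture}
\caption{The cycle $(1,3,1,4,1,3,1,4)$ and its root polygon, drawn in a symmetric basis. The corners come from the ears.}\label{fig}
\end{figure}

\begin{lemma}\label{hull}
\leavevmode
\begin{enumerate}
\item If $v_j$ is a corner of $P$, then $j$ is an ear and
\[ (c_{j-1}-2)(c_{j+1}-2)\le3. \]
\item We have $|m_i|>1$ if and only if $P$ has a side parallel to $v_i$. Moreover, every $m_i$ contains an ear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\alpha u+\beta w=\lambda v_j$ with $u,w\in P\setminus\{v_j\}$ and $\alpha,\beta>0$. Then $\lambda<\alpha+\beta$, for otherwise the corner $v_j$ would be a convex combination of $u$, $w$ and $0$. Applied to $v_{j-1}+v_{j+1}=c_jv_j$, this gives $c_j=1$. Now put $r=c_{j-1}$ and $s=c_{j+1}$. Then
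\[
s(v_{j-2}+v_j)+r(v_j+v_{j+2})=rs\,(v_{j-1}+v_{j+1})=rs\,v_j,
\]
that is, $s\,v_{j-2}+r\,v_{j+2}=(rs-r-s)\,v_j$. Hence $rs-r-s<r+s$, or equivalently $(r-2)(s-2)<4$.

(2) The linear form $\det(v_i,\cdot)$ takes the values $\pm\varphi_i(j)$ at the points $\pm v_j$, $i\le j<i+n$. So the face of $P$ on which it is maximal is the convex hull of those $v_j$ with $j\in m_i$ and $i<j<i+n$. This face is a side, necessarily parallel to $v_i$, exactly when $|m_i|>1$. In any case it contains a corner, so $m_i$ contains an ear by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use twice that only the triangle has two neighbouring ears: if $j$ and $j+1$ are ears, then the triangle containing them has third vertex $j-1\equiv j+2$.

Let the triangulation be dense. For $n\le4$ the only cycles are $(1,1,1)$ and $(1,2,1,2)$, so assume $n>4$. Let $2k$ be the number of sides of $P$, which is also its number of corners. Since $P=-P$, density and Lemma~\ref{hull} give
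\[
\frac n2\;\le\;|\{i \mid |m_i|>1\}|\;\le\;k\;\le\;|\{\text{ears}\}|\;\le\;\frac n2 .
\]
So equality holds throughout. Thus $n=2k$, the ears are every second vertex, say the odd ones, and $v_j$ is a corner for every ear $j$.

Cutting off all ears leaves a triangulated $k$-gon, $k\ge3$, whose quiddity cycle $d$ has the entries $d_t=c_{2t}-2\ge1$. By Lemma~\ref{hull}~(1),
\[ d_td_{t+1}\le3\qquad\text{for all }t. \]
If $k=3$, then $d=(1,1,1)$. If $k>3$, then $d$ has no neighbouring ones, so $\{d_t,d_{t+1}\}$ is always $\{1,2\}$ or $\{1,3\}$. Hence $k$ is even, and since there are $k-2$ triangles,
\[ 3(k-2)=d_1+\dots+d_k\le 2k. \]
So either $k=4$ and $d=(1,2,1,2)$, or $k=6$, equality holds, and $d=(1,3,1,3,1,3)$, up to rotation. Putting the ears back on these three triangulations gives the last three cycles of the theorem.

Conversely, the triangle is dense, because each $\varphi_i$ has the values $0,1,1$. In each of the other four cycles, every second vertex is a non-ear, and the triangulation (drawn in a regular $n$-gon) is symmetric about the diameter through any non-ear $j$. Let $i=j+n/2$ be the other end of this diameter. By Lemma~\ref{hull}~(2), $m_i$ contains an ear. This ear is neither $j$ nor $i$, as $\varphi_i(i)=0$, so its mirror image is a second element of $m_i$. Thus $|m_i|>1$ for every second vertex $i$, and the triangulation is dense.
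\end{proof}

\begin{remar}
The inequality $d_td_{t+1}\le3$ is the familiar condition on a Cartan matrix of finite type, and the three cycles $d$ found above belong to the root systems $A_2$, $B_2$ and $G_2$. The degenerate cycle $(0,0)$, which is admitted in \cite{C14}, belongs to $A_1\times A_1$. It has $|m_1|=|m_2|=1$ and is not dense.
\end{remar}

\section{An application to root posets}\label{sec:poset}

The \emph{root poset} at the neighbouring vertices $i,i+1$ is the set
\[ R^i_+=\{(\varphi_i(j),\varphi_{i+1}(j))\mid j=1,\ldots,n\} \]
with the componentwise order. It has a greatest element if and only if $m_i\cap m_{i+1}\ne\emptyset$. The following is \cite[Cor.~3.3]{C14}, with a lower bound on the number of suitable $i$ added. Its proof does not use Theorem~\ref{main}.

\begin{corol}
At least half of the posets $R^1_+,\ldots,R^n_+$ have a greatest element. If the triangulation is not dense, then in one of them the greatest element exceeds every other element strictly in both coordinates.
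\end{corol}

\begin{proof}
For $n=3$ we have $R^i_+=\{(0,1),(1,0),(1,1)\}$ for all $i$, and the triangulation is dense. Let $n>3$, and let $L$ be the set of lines through $0$ that are parallel to a side of $P$. There are at most $n/2$ ears, so $|L|\le n/2$ by Lemma~\ref{hull}~(1). By Lemma~\ref{vectors}, the sectors
\[ S_i=\{xv_i+yv_{i+1}\mid x,y\ge0\}\setminus\{0\},\qquad i=1,\ldots,n, \]
subdivide a half plane. A line through $0$ either meets just one of them, in its interior, or it is spanned by some $v_i$ and meets two of them, in their boundaries.

Hence for at least $n/2$ values of $i$, no line of $L$ meets the interior of $S_i$. For such an $i$, one and the same corner $v_j$ maximizes $\det(u,\cdot)$ on $P$ for all $u$ in this interior. By continuity it does so for $u=v_i$ and $u=v_{i+1}$ as well, so $j\in m_i\cap m_{i+1}$.

If every $S_i$ meets a line of $L$, then each line of $L$ must meet two sectors. In that case $v_i$ or $v_{i+1}$ spans a line of $L$ for every $i$, and the triangulation is dense by Lemma~\ref{hull}~(2). So if it is not dense, some $S_i$ meets no line of $L$, and then $m_i=m_{i+1}=\{j\}$ for some $j$.
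\end{proof}

\begin{remar}
The proof in \cite{C14} takes an arbitrary $i$ with $|m_i|=|m_{i+1}|=1$. This condition alone is not enough: for $c=(3,1,2,2,1)$ we have $m_3=\{5\}$ and $m_4=\{2\}$, and both $(2,1)$ and $(1,2)$ are maximal in $R^3_+$. The argument above shows that a suitable $i$ always exists.
\end{remar}

\end{document}
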